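\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RT}[1]{\operatorname{Tr}_{R(#1)}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\ov}{\overline}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{The $GL(m|n)$ type quantum matrix algebras:\\
a short derivation of the multiplication rule\\
and of the factorized Cayley-Hamilton identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurevich, Pyatov and Saponov proved that the Schur functions of a Hecke type
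quantum matrix multiply by the Littlewood-Richardson rule. They deduced that
the Cayley-Hamilton identity of a $GL(m|n)$ type quantum matrix splits into an
``even'' and an ``odd'' factor. We give short proofs of both theorems, and also
of the Cayley-Hamilton identity itself. The idea is to compare R-traces with the
ordinary traces of a commutative diagonal matrix. This yields the
multiplication rule at once, and it identifies the characteristic polynomial
with a $q$-derivative of one rectangular Schur function. The polynomial
factorizes because the adjugate of a singular matrix has rank at most one.
\end{abstract}

\tableofcontents

\section{Introduction}

The quantum matrix (QM) algebras \cite{Hl,IOP} form a common generalization of
the RTT algebras \cite{FRT} and the reflection equation algebras. Their
Cayley-Hamilton identity was obtained in \cite{IOP} for the $GL(m)$ type and in
\cite{GPS1} for the $GL(m|n)$ type. The latter result extends the identities
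for supermatrices studied in \cite{Raz,KT}. In \cite{GPS2}, Gurevich, Pyatov
and Saponov found the multiplication rule for the quantum Schur functions
(theorem 2 there). With its help they factorized the identity (theorem 4 there)
and introduced the eigenvalues of a quantum supermatrix.

Their argument has three stages. A Pieri rule is established by a long
calculation with matrix units of the Hecke algebra, supported by three
$q$-combinatorial identities. Bilinear relations for Schur functions are then
derived from the Pl\"ucker relations. Finally, these relations are inserted
into the identity of \cite{GPS1}, which has a separate proof in terms of
matrix units.

Here we replace all three stages and assume no result of \cite{GPS1,GPS2}. We
never compute with the matrix units, and we use neither a Pieri rule nor the
combinatorics of the Littlewood-Richardson coefficients. The multiplication
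rule is proved in subsection \ref{s21}. The factorization is proved in
subsections \ref{s22} and \ref{s31}. A reader who accepts the Cayley-Hamilton
identity, as \cite{GPS2} does, may stop at that point. Subsection \ref{s32}
proves that identity by the same method, and section \ref{s4} deduces the
spectral parameterization. The appendix verifies the standard rules for
R-traces, on which the earlier proofs also rest. We do not treat the
reformulations of the identity in (skew-)symmetric powers given in \cite{GPS2}.

Several ideas are borrowed. Subsection \ref{s21} adapts Schur's classical trace
argument. Its $q$-version, lemma \ref{schur}, is known from the work of Jimbo
and Ram \cite{J,Ram1}; see \cite{LLZ} for a recent use with the standard super
R-matrix. Multiplication rules of the same kind are known for the skein of the
annulus \cite{Luk} and for the centers of Hecke algebras \cite{WW}. The passage
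between trace identities and matrix identities at $q=1$ goes back to Razmyslov
and Procesi \cite{Pr,Raz}. The closest precedent for our $q$-derivative is
Morton's calculation in the skein of the annulus with one open arc \cite{Mor}.
The determinants below occur, for ordinary supermatrices, in \cite{KhV}, and
subsection \ref{s22} is a shortened form of the Pl\"ucker argument of
\cite{GPS2}. I have not found proposition \ref{der}, or the resulting proof of
the Cayley-Hamilton identity, in the literature.

\medskip
The rest of the introduction fixes the setting, which is that of \cite{GPS2}.
Let $V$ be a finite dimensional complex space and let
$R,F\in{\rm Aut}(V^{\otimes2})$. A subscript $i$ indicates the first tensor
factor on which an operator acts. We assume the following.
\begin{enumerate}
\item[i)] Each $G\in\{R,F\}$ is strictly skew invertible. This means that
$\Tr_2(G_{12}\Psi^G_{23})$ is the flip $P_{13}$ for some $\Psi^G$, and that
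$D^G:=\Tr_2\Psi^G_{12}$ is invertible. We put $D:=D^R$ and
$\Tr_RX:=\Tr(DX)$. The R-trace in the spaces $i,\dots,j$ is denoted
$\RT{i\dots j}$.
\item[ii)] $R_1R_2R_1=R_2R_1R_2$ and $F_1F_2F_1=F_2F_1F_2$.
\item[iii)] $R_1F_2F_1=F_2F_1R_2$ and $F_1F_2R_1=R_2F_1F_2$.
\item[iv)] $(R-qI)(R+q^{-1}I)=0$, where $q\neq0$ and $q^{2k}\ne1$ for all
$k\ge2$.
\end{enumerate}
The QM algebra $\mathcal M(R,F)$ is generated by the entries of a matrix $M$
with the relations
\[
R_1M_{\ov1}M_{\ov2}=M_{\ov1}M_{\ov2}R_1,\qquad\text{where}\quad
M_{\ov1}:=M_1,\quad M_{\ov{k+1}}:=F_kM_{\ov k}F_k^{-1}.
\]

The Hecke algebra $\Hk_k$, with generators $\sigma_1,\dots,\sigma_{k-1}$, acts
on $V^{\otimes k}$ by $\rho_R(\sigma_i)=R_i$. For $a\in\Hk_k$ and $b\in\Hk_l$,
let $a\otimes b\in\Hk_{k+l}$ be their product after the indices in $b$ are
raised by $k$. We put
\[
c_j:=\sigma_{j-1}\cdots\sigma_1,\qquad c_j^*:=\sigma_1\cdots\sigma_{j-1},
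\qquad c_1=c_1^*=1 .
\]
We use two standard facts about $\Hk_k$ (see \cite{Jo,Mur,Ram2}).
\begin{itemize}
\item One has $\Hk_k=\Hk'+\Hk'\sigma_1\Hk'$, where $\Hk':=1\otimes\Hk_{k-1}$.
\item Under iv), $\Hk_k$ is a direct sum of matrix algebras labelled by the
partitions $\lambda\vdash k$. Each standard tableau of shape $\lambda$ gives a
primitive idempotent $E^\lambda$ of the summand $\lambda$. If a tableau of
shape $\kappa$ extends this one, then $E^\kappa=E^\kappa(E^\lambda\otimes1)$.
The coordinates of $E^\lambda$ in the standard basis are rational in $q$. They
are regular on the set $\Omega_k$ of those $q\ne0$ for which none of
$(q^j-q^{-j})/(q-q^{-1})$, $j\le k$, vanishes. At $q=1\in\Omega_k$ they give
Young's idempotent of the symmetric group.
\end{itemize}

For $a\in\Hk_k$ and a matrix $X$, define
\begin{gather*}
\ch(a):=\RT{1\dots k}\big(M_{\ov1}\cdots M_{\ov k}\,\rho_R(a)\big),\qquad
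\Phi(a):=\RT{2\dots k}\big(M_{\ov2}\cdots M_{\ov k}\,\rho_R(a)\big),\\
\phi(X):=\RT{2}(F_1X_1F_1^{-1}R_1).
\end{gather*}
The {\em Schur functions} are $s_\lambda(M):=\ch(E^\lambda)$, with
$s_\emptyset(M)=1$. Their span is the {\em characteristic subalgebra} $\Char$.
The {\em quantum powers} are $M^{\ov0}:=I$ and $M^{\ov j}:=M\,\Phi(c_j)$. The
following rules are known \cite{IOP,OP}, and we reprove them in the appendix.
Parts b) and c) are needed only for the proof of theorem \ref{CH}.

\begin{lemma}\label{rules}
{\rm a)} $\ch(ab)=\ch(ba)$ and $\ch(a\otimes b)=\ch(a)\ch(b)$.

{\rm b)} $\Phi(ab)=\Phi(ba)$ for $a\in\Hk_k$, $b\in\Hk'$. For any $j\geq 1$ and
$b\in\Hk_l$, one has $\Phi(c_j\otimes b)=\phi(M^{\ov{j-1}})\ch(b)$.

{\rm c)} The map $\phi$ is injective.
\end{lemma}

Let $\Lambda$ be the algebra of symmetric functions over $\C$ \cite{Mac}, and
let $\pi:\Lambda\to\Char$ be the linear map $s_\lambda\mapsto s_\lambda(M)$.
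For $p=\sum_jf_jx^j\in\Lambda[x]$ we put $p(M):=\sum_jM^{\ov j}\pi(f_j)$. The
quantum matrix product of \cite{OP,GPS2} is given on such matrices by
\begin{equation}\label{star}
(M^{\ov i}f)*(M^{\ov j}g)=M^{\ov{i+j}}fg,\qquad f,g\in\Char .
\end{equation}

Fix $m,n\ge0$. For $0\le k\le m$ and $0\le r\le n$, put
\[
[m|n]^k_r:=\big((n+1)^k,n^{m-k},r\big),\qquad \square:=\big((n+1)^{m+1}\big).
\]
Zero indices $k$, $r$ are omitted. Of the conditions defining the $GL(m|n)$
type we need only one:
\begin{enumerate}
\item[v)] $\rho_R(E^\square)=0$.
\end{enumerate}
The {\em characteristic polynomial} is
\begin{equation}\label{chi}
\chi(x):=\sum_{k=0}^m\sum_{r=0}^n(-1)^kq^{k-r}\,s_{[m|n]^k_r}\,x^{m+n-k-r}.
\end{equation}

\begin{theorem}[Cayley-Hamilton identity, \cite{GPS1}]\label{CH}
Under {\rm i)--v)} one has $\chi(M)=0$.
\end{theorem}

\section{The characteristic subalgebra}

\subsection{Multiplication of the Schur functions $s_\lambda(M)$}\label{s21}

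\begin{theorem}\label{LR}
Under {\rm i)--iv)} the map $\pi$ is a ring homomorphism. Equivalently,
\[
s_\lambda(M)\,s_\mu(M)=\sum_\nu c_{\lambda\mu}^{\,\nu}\,s_\nu(M),
\]
where $c_{\lambda\mu}^{\,\nu}$ are the Littlewood-Richardson coefficients.
\end{theorem}

We compare $M$ with a matrix $Z={\rm diag}(z_1,\dots,z_d)$ of commuting
variables. Let $w_1,\dots,w_d$ be the standard basis of $\C^d$, and write
$w_iw_j$ for $w_i\otimes w_j$. The Drinfeld-Jimbo R-matrix
\begin{equation}\label{DJ}
S(w_iw_j):=\begin{cases}
w_jw_i,& i<j,\\
q\,w_iw_i,& i=j,\\
w_jw_i+(q-q^{-1})\,w_iw_j,& i>j,
\end{cases}
\end{equation}
defines a representation $\rho_S$ of $\Hk_k$ on $(\C^d)^{\otimes k}$ \cite{J}.
It preserves the weight spaces, so it commutes with $Z^{\otimes k}$.

\begin{lemma}\label{schur}
For $\lambda\vdash k$ one has
$\Tr\big(Z^{\otimes k}\rho_S(E^\lambda)\big)=s_\lambda(z_1,\dots,z_d)$.
\end{lemma}

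\begin{proof}
The coefficient of a monomial on the left is the trace of an idempotent on a
weight space, and hence an integer. It depends continuously on $q$ in the
connected set $\Omega_k$, so we may take $q=1$. Then $S$ is the flip, and the
statement is Schur's formula for the characters of $GL(d)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{LR}]
Call a linear map $\tau$ on $\Hk_k$ a {\em trace} if $\tau(ab)=\tau(ba)$. Since
$\Hk_k$ is a sum of matrix algebras, a trace is determined by its values on the
$E^\lambda$, one for each $\lambda$, and these values are arbitrary. Let
$\fr:\Hk_k\to\Lambda$ be the trace with $\fr(E^\lambda)=s_\lambda$. Then
\begin{equation}\label{two}
\ch(a)=\pi(\fr(a)),\qquad
\Tr\big(Z^{\otimes k}\rho_S(a)\big)=\fr(a)(z_1,\dots,z_d),
\end{equation}
because in each equality both sides are traces that agree on the $E^\lambda$.
The second equality holds for every $d$, so $\fr(a\otimes b)=\fr(a)\fr(b)$.
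The first one and lemma \ref{rules}\,a) now give
\[
\pi(s_\lambda s_\mu)=\pi\big(\fr(E^\lambda\otimes E^\mu)\big)
=\ch(E^\lambda\otimes E^\mu)=s_\lambda(M)\,s_\mu(M).\qedhere
\]
\end{proof}

\subsection{Bilinear relations from the adjugate matrix}\label{s22}

Let $h_j\in\Lambda$ be the complete symmetric functions, with $h_j=0$ for
$j<0$. Consider the rows
\[
\bh_j:=(h_j,h_{j+1},\dots,h_{j+m}),\qquad \bt_i:=\bh_{n+1-i}\quad(0\le i\le m).
\]
Let $T$ be the square matrix with rows $\bt_0,\dots,\bt_m$. For any row
$\mathbf y$, put
\[
\ell_k(\mathbf y):=\det(\bt_0,\dots,\bt_{k-1},\bt_{k+1},\dots,\bt_m,\mathbf y).
\]
The Jacobi-Trudi formula $s_\lambda=\det(h_{\lambda_i-i+j})$ says that
\begin{equation}\label{JT}
\det T=s_\square,\qquad \ell_k(\bh_{r-m})=s_{[m|n]^k_r}.
\end{equation}

\begin{proposition}\label{bil}
In $\Lambda$ one has
$s_{[m|n]^k_r}\,s_{[m|n]}\equiv s_{[m|n]^k}\,s_{[m|n]_r}$ modulo $s_\square$.
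\end{proposition}

\begin{proof}
Up to the sign $(-1)^{m-k}$, $\ell_k(\mathbf y)$ is the $k$-th entry of the row
$\mathbf y\,{\rm adj}\,T$. By Jacobi's theorem on minors, every $2\times2$ minor
of ${\rm adj}\,T$ is a multiple of $\det T$. Hence
$\ell_k(\mathbf y)\ell_0(\mathbf y')\equiv\ell_k(\mathbf y')\ell_0(\mathbf y)$
modulo $\det T$. Take $\mathbf y=\bh_{r-m}$ and $\mathbf y'=\bh_{-m}$.
\end{proof}

\section{Two presentations of the Cayley-Hamilton identity}

\subsection{The ``even'' and ``odd'' factors}\label{s31}

Introduce the polynomials
\[
\chi_+(x):=\sum_{k=0}^m(-q)^k\,s_{[m|n]^k}\,x^{m-k},\qquad
\chi_-(x):=\sum_{r=0}^nq^{-r}\,s_{[m|n]_r}\,x^{n-r}.
\]

\begin{theorem}[Factorized Cayley-Hamilton identity]\label{fact}
Assume {\rm i)--v)} and put $s:=s_{[m|n]}(M)$. Then $\chi_+\chi_-=s\chi$ in
$\Char[x]$. Consequently, the identity $\chi(M)=0$ implies
\begin{equation}\label{factor}
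\Big(\sum_{k=0}^m(-q)^kM^{\ov{m-k}}\,s_{[m|n]^k}(M)\Big)*
\Big(\sum_{r=0}^nq^{-r}M^{\ov{n-r}}\,s_{[m|n]_r}(M)\Big)=0,
\end{equation}
and the two identities are equivalent when $s$ is invertible.
\end{theorem}

\begin{proof}
By proposition \ref{bil}, $\chi_+\chi_-\equiv s_{[m|n]}\chi$ modulo
$s_\square$. The homomorphism $\pi$ kills $s_\square$ by v), which proves the
first claim. By (\ref{star}), the left side of (\ref{factor}) is therefore
$\chi(M)\,s$.
\end{proof}

Theorem 4 of \cite{GPS2} states that the identities are equivalent {\em only}
when $s$ is invertible. As both identities are true, this refers to cancelling
the multiplier $s$, and it can be made precise as follows. Over any commutative
$\Char$-algebra in which $s$ is not a zero divisor, $\chi$ and $\chi_+\chi_-$
generate the same ideal if and only if $s$ is invertible. Indeed, the leading
coefficient of $\chi$ is $s$, so an equality $\chi=g(x)s\chi$ forces
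$g(0)s=1$.

\subsection{The characteristic polynomial as a $q$-derivative}\label{s32}

Put $u:=qx$ and $v:=q^{-1}x$. Define a ring homomorphism
$\Lambda\to\Lambda[x]$, $f\mapsto\tilde f$, and a linear map
$\partial:\Lambda\to\Lambda[x]$ by
\begin{equation}\label{tilde}
\sum_j\tilde h_jt^j=\frac{1-vt}{1-ut}\sum_jh_jt^j,\qquad
\partial f:=\frac{\tilde f-f}{u-v}.
\end{equation}
If we pass to the variables $z_1,\dots,z_d$ and set $x=qz_1$, then $\partial$
becomes the Jackson derivative in $z_1$:
\begin{equation}\label{jackson}
\partial f\,\big|_{x=qz_1}=
\frac{f(q^2z_1,z_2,\dots,z_d)-f(z_1,z_2,\dots,z_d)}{(q^2-1)z_1}.
\end{equation}

\begin{proposition}\label{der}
Assume {\rm i)--iv)}. For $\lambda\vdash k$, $k\geq1$, put
$a_\lambda:=\sum_{i=1}^kc_i^*E^\lambda c_i$. Then
\[
\Phi(a_\lambda)=\phi\big((\partial s_\lambda)(M)\big).
\]
In particular, $(\partial s_\lambda)(M)=0$ whenever $\rho_R(E^\lambda)=0$.
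\end{proposition}

\begin{proof}
We first show that $\Phi(a_\lambda)=\phi(p(M))$ for some polynomial $p$, and
then find $p$ by replacing $M$ with $Z$.

Write $\equiv$ for equality modulo the span of the commutators
$[\Hk',\Hk_k]$. Let $\mathcal B_j$ be the subalgebra generated by
$\sigma_j,\dots,\sigma_{k-1}$, so that
$\mathcal B_j=\mathcal B_{j+1}+\mathcal B_{j+1}\sigma_j\mathcal B_{j+1}$ for
$j<k$. Elements $y,y'\in\mathcal B_{j+1}$ commute with $c_j$, whence
$y\sigma_jy'c_j=yc_{j+1}y'\equiv y'yc_{j+1}$. Thus $\mathcal B_jc_j$ reduces to
$\mathcal B_{j+1}c_j+\mathcal B_{j+1}c_{j+1}$, and the first of these two
spaces is $c_j\otimes\Hk_{k-j}$. Starting from $\Hk_k=\mathcal B_1c_1$ and
ending with $\mathcal B_kc_k=\C c_k$, we obtain
\begin{equation}\label{normal}
a_\lambda\equiv\sum_{j=1}^kc_j\otimes b_j,\qquad b_j\in\Hk_{k-j}.
\end{equation}
Put $p(x):=\sum_j\fr(b_j)\,x^{j-1}$. Lemma \ref{rules}\,b) and (\ref{two}) give
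$\Phi(a_\lambda)=\phi(p(M))$.

Now let $d\ge k$, let $\Pi:={\rm diag}(1,0,\dots,0)$, and define
\[
\Theta(a):=\Tr\big(\Pi_1Z^{\otimes k}\rho_S(a)\big).
\]
We compute $\Theta(a_\lambda)$ in two ways. First, $\Theta$ vanishes on
$[\Hk',\Hk_k]$. By (\ref{DJ}), $\rho_S(c_j)$ sends $w_1w_{i_2}\cdots w_{i_j}$ to
a multiple of $w_{i_2}\cdots w_{i_j}w_1$. This contributes to the trace only if
all the indices are $1$, and then the multiple is $q^{j-1}$. Hence
$\Theta(c_j\otimes b)=q^{j-1}z_1^j\,\fr(b)(z)$, and (\ref{normal}) gives
\begin{equation}\label{first}
\Theta(a_\lambda)=z_1\,p\,\big|_{x=qz_1}.
\end{equation}

Second, put $K:=I+(q^2-1)\Pi$. Then
\[
S_1\Pi_1S_1=K_1\Pi_2 .
\]
Indeed, both sides multiply $w_1w_1$ by $q^2$, fix $w_iw_1$ for $i>1$, and kill
$w_iw_j$ for $j>1$. By induction,
$\rho_S(c_i)\,\Pi_1\,\rho_S(c_i^*)=K_1\cdots K_{i-1}\Pi_i$. The sum of these
operators telescopes:
\[
\sum_{i=1}^k\rho_S(c_i)\,\Pi_1\,\rho_S(c_i^*)=\frac{K^{\otimes k}-I}{q^2-1}.
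\]
By cyclicity of the trace, lemma \ref{schur} and (\ref{jackson}),
\begin{equation}\label{second}
\Theta(a_\lambda)=
\frac{\Tr\big((KZ)^{\otimes k}\rho_S(E^\lambda)\big)
-\Tr\big(Z^{\otimes k}\rho_S(E^\lambda)\big)}{q^2-1}
=z_1\,\partial s_\lambda\,\big|_{x=qz_1}.
\end{equation}

Both $p$ and $\partial s_\lambda$ are polynomials in $x,h_1,\dots,h_{k-1}$. The
elements $z_1,h_1(z),\dots,h_{k-1}(z)$ are algebraically independent, because
$h_j(z)-z_1h_{j-1}(z)=h_j(z_2,\dots,z_d)$. So (\ref{first}) and (\ref{second})
imply $p=\partial s_\lambda$. Finally, if $\rho_R(E^\lambda)=0$, then
$\Phi(a_\lambda)=0$, and lemma \ref{rules}\,c) gives the last claim.
\end{proof}

\begin{proof}[Proof of theorem \ref{CH}]
By proposition \ref{der} and v), it suffices to show that $\partial s_\square$
is a nonzero multiple of $\chi$. From (\ref{tilde}) we read off
\[
\tilde\bt_i-u\tilde\bt_{i+1}=\bt_i-v\bt_{i+1},\qquad
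\tilde\bt_m=\bt_m+(u-v)\sum_{r=0}^nu^{n-r}\,\bh_{r-m}.
\]
Consider the linear form
\[
L(\mathbf y):=\det(\bt_0-v\bt_1,\dots,\bt_{m-1}-v\bt_m,\mathbf y)
=\sum_{k=0}^m(-v)^{m-k}\,\ell_k(\mathbf y).
\]
Row operations in $T$ and in $\tilde T$ give $s_\square=L(\bt_m)$ and
$\tilde s_\square=L(\tilde\bt_m)$. Subtracting and using (\ref{JT}), we get
\[
\partial s_\square=\sum_{k=0}^m\sum_{r=0}^n(-v)^{m-k}u^{n-r}\,s_{[m|n]^k_r}
=(-1)^mq^{n-m}\,\chi(x).\qedhere
\]
\end{proof}

\section{Spectral parameterization}\label{s4}

Assume i)--v). Let $B$ be a commutative $\Char$-algebra in which
$s=s_{[m|n]}(M)$ is invertible. Suppose that $\mu_1,\dots,\mu_m$ and
$\nu_1,\dots,\nu_n$ are elements of $B$ with
\begin{equation}\label{eig}
s_{[m|n]^k}(M)=s\,e_k(q^{-1}\mu),\qquad s_{[m|n]_r}(M)=s\,e_r(-q\nu),
\end{equation}
where $e_k$ are the elementary symmetric polynomials. These are the relations
that define the eigenvalues in \cite{GPS2}. They say that
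$\chi_+=s\prod_i(x-\mu_i)$ and $\chi_-=s\prod_j(x-\nu_j)$. One can therefore
construct $B$ by inverting $s$ and adjoining roots.

\begin{proposition}
In $B[[t]]$ and in $B$, respectively,
\begin{equation}\label{param}
\sum_{j\ge0}s_{(j)}(M)\,t^j=
\frac{\prod_{j=1}^n(1-q\nu_jt)}{\prod_{i=1}^m(1-q^{-1}\mu_it)},\qquad
s_{[m|n]}(M)=\prod_{i=1}^m\prod_{j=1}^n(q^{-1}\mu_i-q\nu_j).
\end{equation}
\end{proposition}

By theorem \ref{LR}, the first formula expresses every $s_\lambda(M)$ as the
supersymmetric Schur polynomial in $q^{-1}\mu$ and $-q\nu$.

\begin{proof}
Replace the last column of $T$ by $(h_j,h_{j-1},\dots,h_{j-m})$. Reflecting the
new matrix in its antidiagonal gives the matrix with rows
$\bh_{j-m},\bt_1,\dots,\bt_m$. Expanding along the new column, we obtain
\[
\sum_{k=0}^m(-1)^k\,s_{[m|n]^k}\,h_{j-k}=\ell_0(\bh_{j-m}).
\]
For $j\le n$ the right side is $s_{[m|n]_j}$. For $n<j\le n+m$ it has two equal
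rows and vanishes. For $j>n+m$ it is $\pm s_\kappa$ with
$\kappa=(j-m,(n+1)^m)\supset\square$. In this case $s_\kappa(M)=0$, since we may
choose $E^\kappa=E^\kappa(E^\square\otimes1)$. Applying $\pi$ and (\ref{eig})
gives the first formula.

For the second formula we may now treat $\mu$ and $\nu$ as independent
variables, with the $h_j$ given by the first formula. Then
$s_{[m|n]}=\det(h_{n-i+j})_{i,j=1}^m$ is homogeneous of degree $mn$. If
$q^{-1}\mu_i=q\nu_j$, the degrees of the numerator and the denominator in
(\ref{param}) drop to $n-1$ and $m-1$. The coefficients of the reduced
denominator then give a linear dependence among the rows. So the determinant is
a constant multiple of the product in (\ref{param}). At $\mu=0$ the matrix is
triangular with diagonal entries $e_n(-q\nu)$, and so the constant is $1$.
\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
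\setcounter{equation}{0}

We prove lemma \ref{rules} from i)--iii). Let $G$ be either $R$ or $F$, and
write $G=\sum e_{ij}\otimes G^{ij}$, where the $e_{ij}$ are the elementary
matrices. Skew invertibility implies that the $G^{ij}$ form a basis of
$\End V$ and that $\Tr_2(G_1D^G_2)=I$.

\smallskip\noindent{\em Invariance of the R-trace.}
Apply $\RT3$ to the relation
$G_2^{\pm1}R_1G_2^{\mp1}=G_1^{\mp1}R_2G_1^{\pm1}$. The right side becomes $I$.
Since $\Tr_RR^{ij}=\delta_{ij}$, this proves
\begin{equation}\label{inv}
\RT2\big(G_1^{\pm1}X_1G_1^{\mp1}\big)=I\,\Tr_RX
\end{equation}
for $X=R^{ij}$. By linearity (\ref{inv}) holds for every matrix $X$, with
entries in any vector space. For numerical $X,Y$, the products $U=X_1G_1Y_1$
span $\End(V^{\otimes2})$. By (\ref{inv}), both $\RT{12}(UG_1^{-1})$ and
$\RT{12}(G_1^{-1}U)$ equal $\Tr_RX\,\Tr_RY$. Hence
\begin{equation}\label{DD}
G_1D_1D_2=D_1D_2G_1 .
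\end{equation}

\smallskip\noindent{\em Parts {\rm a)} and {\rm b)}.}
The operator $G_i$ commutes with $M_{\ov j}$ for $j\ne i,i+1$. This is clear for
$j<i$, and for $j>i+1$ it follows from
$G_iF_{j-1}\cdots F_1=F_{j-1}\cdots F_1G_{i+1}$. Therefore conjugation by
$F_i\cdots F_{i+k-1}$ raises by one the indices of
$M_{\ov i},\dots,M_{\ov{i+k-1}}$ and, by iii), of $R_i,\dots,R_{i+k-2}$. Taking
$k=2$, we see by induction that $R_i$ commutes with $M_{\ov i}M_{\ov{i+1}}$.
Together with (\ref{DD}), this proves the cyclic properties of $\ch$ and
$\Phi$.

For $b\in\Hk_k$, put
$Y^{(i)}:=M_{\ov i}\cdots M_{\ov{i+k-1}}\,\rho_R(1^{\otimes(i-1)}\otimes b)$.
The same conjugation takes $Y^{(i)}$ to $Y^{(i+1)}$. Applying (\ref{inv})
$k-1$ times, starting from the last space, we get
\begin{equation}\label{shift}
\RT{i+2\dots i+k}Y^{(i+1)}=F_i\,\big(\RT{i+1\dots i+k-1}Y^{(i)}\big)\,F_i^{-1}.
\end{equation}
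One more application, and induction on $i$, give
$\RT{i+1\dots i+k}Y^{(i+1)}=I\ch(b)$. Hence $\ch(a\otimes b)=\ch(a)\ch(b)$ and
$\Phi(a\otimes b)=\Phi(a)\ch(b)$. Now take $i=1$ and $b=c_k$ in (\ref{shift}),
multiply by $R_1$ on the right, and apply $\RT2$. The result is
$\Phi(c_{k+1})=\phi(M^{\ov k})$. Also $\Phi(c_1)=I=\phi(I)$.

\smallskip\noindent{\em Part {\rm c)}.}
Put $\Gamma:=\RT2F_1$. By (\ref{inv}), $\RT3(F_2^{-1}F_1F_2)=\Gamma_1$. Since
$F_2^{-1}F_1F_2=F_1F_2F_1^{-1}$, this gives $\Gamma_1F_1=F_1\Gamma_2$. Hence
$\Tr_2(F_1\Gamma_2D_2^F)=\Gamma=\Tr_2(F_1D_2)$. As the $F^{ij}$ form a basis,
$\Gamma D^F=D$, so $\Gamma$ is invertible. By (\ref{DD}) and iii),
\[
\RT2\big(\phi(X)_2F_1\big)=\RT{23}\big(X_2F_2^{-1}R_2F_1F_2\big)
=\RT{23}\big(X_2F_2^{-1}F_1F_2R_1\big)=\Gamma\,\RT2(X_2R_1).
\]
Thus $\phi(X)=0$ implies $\Tr(DXR^{ij})=0$ for all $i,j$, and so $X=0$. \qed

\end{document}
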